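\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ric}{\mathrm{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the rigidity of complete, strongly causal vacuum Brinkmann spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Costa e Silva, Flores and Herrera proved that a geodesically complete, strongly causal, Ricci-flat $4$-dimensional Brinkmann spacetime is covered by a plane wave, provided that it is transversally Killing. We give a short proof which needs no splitting theorem and no changes of coordinates. A computation of Jacobi fields yields a local isometry from a pp-wave into the spacetime, and Liouville's theorem, applied to an average of the wave profile, shows that this pp-wave is a plane wave. The Killing field is never used, so the result holds without any transversal hypothesis.
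\end{abstract}

\section{Introduction}

Among the $4$-dimensional Ricci-flat spacetimes with a complete timelike Killing field, only quotients of Minkowski spacetime can be both chronological and geodesically complete. This theorem of M.T. Anderson \cite{anderson} has a null counterpart. It concerns {\em Brinkmann spacetimes}, the connected time-oriented Lorentzian manifolds $(M,g)$ which carry a vector field $\X\neq 0$ with $g(\X,\X)=0$ and $\nabla\X=0$. The basic examples, with $\X=\partial_v$, are the {\em pp-waves} $(\R^n,g_H)$, where
\begin{equation}\label{pp}
g_H=2du\,\big(dv+H(u,x)\,du\big)+\sum_{i=1}^{n-2}(dx^i)^2
\end{equation}
and the {\em profile} $H$ is a smooth function of $(u,x)\in\R\times\R^{n-2}$. One speaks of a {\em plane wave} when $H(u,x)=\sum_{i,j}a_{ij}(u)x^ix^j$.

I.P. Costa e Silva and J.L. Flores \cite[Conjecture VI.2]{CF} conjectured that, under a suitable completeness assumption, the strongly causal Ricci-flat Brinkmann spacetimes of dimension $4$ are all quotients of plane waves. With J. Herrera, they proved this for geodesically complete spacetimes which are {\em transversally Killing}, that is, which have a Killing field $\Y$ with $g(\X,\Y)=1$ \cite[Theorem 1.2]{CFH}. They left open whether geodesic completeness is enough by itself.

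The purpose of this paper is to give a simpler proof of their theorem. Since the proof makes no use of $\Y$, it also answers that question.

\begin{theorem}\label{main}
If a Ricci-flat $4$-dimensional Brinkmann spacetime $(M,g)$ is geodesically complete and strongly causal, then its universal covering is isometric to a plane wave.
\end{theorem}

Some causality assumption is necessary. Ehlers and Kundt \cite{EK} had conjectured that complete Ricci-flat pp-waves in dimension $4$ are always plane waves. This is true for polynomially bounded profiles \cite{FSEK}, but H. Cairo \cite{cairoEK} has recently found counterexamples in general.

The work closest to ours is a second paper by Cairo \cite{cairo}. She obtains the conclusion of Theorem \ref{main} under the additional hypothesis of {\em transversal completeness}: there is a complete field $\Y$, not necessarily Killing, with $g(\X,\Y)=1$ and $[\X,\Y]=0$. Both her proof and the original one have two stages. The first identifies the universal covering with a pp-wave. It rests on a splitting theorem for $\R$-actions \cite[Theorem V.11]{CF}, followed by a curvature computation and several global changes of coordinates \cite[Theorem 3.1]{CFH}. (An alternative \cite[Proposition 2.4]{CFH} invokes the global structure theory of T. Leistner and D. Schliebner \cite{LS}, and also requires $\Y$.) The second stage shows that a non-quadratic profile violates strong causality. In \cite{CFH} this is done with loops assembled from carefully chosen rays and arcs. Cairo instead dilates and rotates a single loop, writes the profile as the real part of a holomorphic function, and estimates Fourier coefficients in the angle of rotation.

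Our main simplification is that the global work of the first stage can be omitted. The causality argument needs only a {\em local} isometry $\Phi:(\R^4,g_H)\to(M,g)$, not known to be injective or surjective, and the exponential map provides one directly. Once $H$ is shown to be quadratic, the domain of $\Phi$ is complete, and so $\Phi$ is automatically a covering. In the second stage we use the same loops as Cairo. We observe that the integral of $H$ along such a loop is a harmonic function of the point at its tip, so that her Fourier estimate becomes an instance of Liouville's theorem.

The other ingredients also have precedents. The map $\Phi$ is the one which defines null Fermi coordinates, known to coincide with Brinkmann coordinates on plane waves \cite{BFW}; for related constructions on pp-waves see \cite{LS,GL}. The passage from loops to timelike curves is that of \cite{FS,CFH,cairo}, and is studied systematically in \cite{minguzzi}. None of the results of these papers is assumed below.

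Section \ref{sec:prel} lists the textbook facts we need and derives a curvature identity. The local isometry is constructed in Section \ref{sec:pp}. In Section \ref{sec:proof} we prove Theorem \ref{main} and record what the argument gives in higher dimensions.

\section{Preliminaries on Brinkmann spacetimes}\label{sec:prel}

All objects are $C^\infty$, and the dimension is $n=m+2\geq4$. Latin indices run from $1$ to $m$ and are summed when repeated. A spacetime is {\em strongly causal} if, for every point $q$ and every neighborhood $U$ of $q$, there is a neighborhood $V$ of $q$ such that all causal curve segments with endpoints in $V$ lie in $U$. Our curvature conventions are $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ and $R(A,B,C,D)=g(R(A,B)C,D)$.

We shall use three standard facts.
\begin{itemize}
\item[(a)] The metric \eqref{pp} has Ricci tensor $-(\Delta_xH)\,du^2$, and its geodesic equations are
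\[
\ddot u=0,\qquad \ddot x^i=\dot u^2\,\partial_iH,\qquad
\ddot v=-\dot u^2\,\partial_uH-2\dot u\,\dot x^i\,\partial_iH .
\]
\item[(b)] Plane waves are geodesically complete. Indeed, by (a), $u$ is affine along a geodesic, $x$ solves a linear system with coefficients defined on all of $\R$, and $v$ is found by integration.
\item[(c)] A local isometry from a geodesically complete semi-Riemannian manifold to a connected one is a covering map \cite[Corollary 7.29]{oneill}.
\end{itemize}

Let $(M,g)$ be a Brinkmann spacetime. By a {\em null frame} at a point we mean a basis $(Z,\X,E_1,\dots,E_m)$ of the tangent space with $g(Z,\X)=1$, $g(E_i,E_j)=\delta_{ij}$, and all other products zero. Null frames exist at every point, and parallel transport preserves them because $\X$ is parallel. Note that $\X^\perp=\mathrm{span}\{\X,E_1,\dots,E_m\}$.

The following well-known fact is the only place where the dimension matters.

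\begin{lemma}\label{lem:curv}
A Ricci-flat $4$-dimensional Brinkmann spacetime satisfies
\begin{equation}\label{flat}
R(A,B)=0\qquad\hbox{for all }A,B\in\X^\perp .
\end{equation}
\end{lemma}

\begin{proof}
Since $\X$ is parallel, $R(\cdot,\cdot,\cdot,\cdot)$ vanishes whenever one of its arguments is $\X$. Given a null frame, it is therefore enough to show that the $2$-form $\omega=R(E_1,E_2,\cdot,\cdot)$ is zero. For the same reason $\Ric(A,B)=\sum_iR(E_i,A,B,E_i)$, so that for every vector $B$,
\[
\omega(B,E_1)=\Ric(E_2,B)=0,\qquad \omega(B,E_2)=-\Ric(E_1,B)=0,\qquad \omega(B,\X)=0 .
\]
By skew-symmetry, all the components of $\omega$ in the frame vanish.
\end{proof}

\section{From a pp-wave to a Brinkmann spacetime}\label{sec:pp}

In this section we map a pp-wave into $M$ by shooting geodesics tangent to $\X^\perp$ from the points of a null geodesic. No causality condition is involved.

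\begin{proposition}\label{prop:fermi}
Let $(M^n,g)$ be a geodesically complete Brinkmann spacetime satisfying \eqref{flat}. Then there is a local isometry $\Phi:(\R^n,g_H)\to(M,g)$, where the profile $H$ satisfies
\begin{equation}\label{normal}
H(u,0)=0,\qquad \partial_iH(u,0)=0\qquad\hbox{for all }u\in\R .
\end{equation}
\end{proposition}

\begin{proof}
Choose a null frame at some point, let $\gamma:\R\to M$ be the geodesic with initial velocity $Z$, and extend the frame along $\gamma$ by parallel transport, so that $Z=\dot\gamma$. By completeness,
\[
\Phi(u,v,x):=\exp_{\gamma(u)}\big(v\X+x^iE_i\big)
\]
defines a smooth map on all of $\R^n$.

Fix $(u,v,x)$, and extend the frame at $\gamma(u)$ by parallel transport along the geodesic $c(s)=\Phi(u,sv,sx)$. Then $c'=v\X+x^iE_i\in\X^\perp$. Differentiating $\Phi(u,sv,sx)$ with respect to $u$, $v$ and $x^i$ gives Jacobi fields $J_u$, $J_v$ and $J_i$ along $c$. Their initial data $(J(0),J'(0))$ are $(Z,0)$, $(0,\X)$ and $(0,E_i)$, respectively; here $J_u'(0)=0$ because $v\X+x^iE_i$ is parallel along $\gamma$.

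By \eqref{flat}, the Jacobi equation $J''=-R(J,c')c'$ is satisfied by $s\X$ and $sE_i$. Hence $J_v=s\X$ and $J_i=sE_i$. Moreover, for every $B\in\X^\perp$,
\[
g(J_u'',B)=-R(J_u,c',c',B)=-R(c',B,J_u,c')=0 .
\]
Thus $J_u''$ is a multiple of $\X$, and so $J_u=Z+h(s)\X$ for some function $h$. Evaluating at $s=1$ and setting $H:=h(1)$, we obtain
\[
d\Phi(\partial_u)=Z+H\X,\qquad d\Phi(\partial_v)=\X,\qquad d\Phi(\partial_i)=E_i .
\]
These vectors form a basis, so $\Phi$ is a local diffeomorphism. Their products give
\[
\Phi^*g=2du\,(dv+H\,du)+\sum_i(dx^i)^2,
\]
and in particular $H$ is a smooth function on $\R^n$. The field $\partial_v$ corresponds to $\X$, so it is Killing for $\Phi^*g$, and $H$ does not depend on $v$. Finally, the curve $u\mapsto(u,0,0)$ corresponds to $\gamma$, so it is a null geodesic. In view of (a), this gives \eqref{normal}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

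We begin with two elementary lemmas. The first is the classical one-sided form of Liouville's theorem (cf.\ \cite{BB}), whose proof we recall. The basic properties of harmonic functions used in this section can be found in \cite[Chapter 1]{ABR}.

\begin{lemma}\label{lem:liouville}
Let $F:\R^m\to\R$ be harmonic, and suppose that $F(x)\geq-C\|x\|^2$ for some $C\geq0$ and all large $\|x\|$. Then $\partial^\beta F(0)=0$ for every multi-index $\beta$ with $|\beta|\geq3$.
\end{lemma}

\begin{proof}
For large $r$ we have $|F|\leq F+2Cr^2$ on the sphere $\|x\|=r$, so the mean of $|F|$ over that sphere is at most $F(0)+2Cr^2$. Differentiating at $y=0$ the Poisson formula for $y\mapsto F(ry)$ on the unit ball, we get $r^{|\beta|}|\partial^\beta F(0)|\leq c_\beta\,(F(0)+2Cr^2)$, with $c_\beta$ independent of $r$. Let $r\to\infty$.
\end{proof}

The second lemma transfers the causality assumption through a local isometry.

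\begin{lemma}\label{lem:causal}
Let $\Phi:(\R^n,g_H)\to(M,g)$ be a local isometry into a strongly causal spacetime, and let $p\in\R^n$. Then there are a Euclidean ball $\mathcal B$ and a neighborhood $W$ of $p$ such that all timelike curve segments with endpoints in $W$ lie in $\mathcal B$.
\end{lemma}

\begin{proof}
Take an open ball $\mathcal B$ centered at $p$ on whose closure $\Phi$ is injective. Then $U=M\setminus\Phi(\partial\mathcal B)$ is an open neighborhood of $\Phi(p)$. Let $V$ be as in the definition of strong causality, and put $W=\mathcal B\cap\Phi^{-1}(V)$. A timelike segment with endpoints in $W$ is mapped into $U$. It therefore misses $\partial\mathcal B$, and stays in $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lem:curv} and Proposition \ref{prop:fermi} give a local isometry $\Phi:(\R^n,g_H)\to(M,g)$, with $H$ satisfying \eqref{normal}. The metric $g_H$ is Ricci-flat, so $H$ is harmonic in $x$ by (a). We claim that
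\begin{equation}\label{claim}
\partial_x^\beta H(u_0,0)=0\qquad\hbox{for all }u_0\in\R\hbox{ and }|\beta|\geq3 .
\end{equation}

Suppose this fails for some $u_0$ and $\beta$, and apply Lemma \ref{lem:causal} at $p=(u_0,0,0)$. Choose $\delta>0$ so small that $(u_0\pm\delta,0,0)\in W$ and $\partial_x^\beta H(\cdot,0)$ has no zero on $I=[u_0-\delta,u_0+\delta]$. Fix a smooth function $\varphi\geq0$ on $I$ which vanishes at the endpoints and has $\varphi(u_0)=1$. For $x\in\R^m$, set
\[
F(x):=\int_IH\big(u,\varphi(u)x\big)\,du,\qquad C:=\frac12\int_I\dot\varphi^2\,du .
\]
Each function $x\mapsto H(u,\varphi(u)x)$ is harmonic, and hence so is $F$.

Given $x$, consider the curve $\sigma(u)=(u,v(u),\varphi(u)x)$, $u\in I$, where $v(u_0-\delta)=0$ and
\[
\dot v=\frac{F(x)+C\|x\|^2}{2\delta}-H(u,\varphi x)-\frac12\dot\varphi^2\|x\|^2 .
\]
The right-hand side has integral zero over $I$, so the endpoints of $\sigma$ are $(u_0\pm\delta,0,0)\in W$. By \eqref{pp},
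\[
g_H(\dot\sigma,\dot\sigma)=2\dot v+2H(u,\varphi x)+\dot\varphi^2\|x\|^2=\frac{F(x)+C\|x\|^2}{\delta}.
\]
When $\|x\|$ is large, the point $\sigma(u_0)=(u_0,v(u_0),x)$ lies outside $\mathcal B$, so $\sigma$ cannot be timelike. This means that $F(x)\geq-C\|x\|^2$, and Lemma \ref{lem:liouville} yields
\[
0=\partial^\beta F(0)=\int_I\varphi(u)^{|\beta|}\,\partial_x^\beta H(u,0)\,du .
\]
But the integrand is continuous, does not change sign, and is nonzero at $u_0$. This contradiction proves \eqref{claim}.

Harmonic functions are real analytic, so \eqref{normal} and \eqref{claim} imply that
\[
H(u,x)=\tfrac12\,\partial_i\partial_jH(u,0)\,x^ix^j .
\]
Thus $(\R^n,g_H)$ is a plane wave. It is geodesically complete by (b), so $\Phi$ is a covering map by (c). As $\R^n$ is simply connected, $\Phi$ is the universal covering of $(M,g)$.
\end{proof}

The assumption $n=4$ served only to obtain \eqref{flat}, which is the curvature condition used in \cite[Definition 1]{LS} to define pp-waves intrinsically. The same proof therefore gives a statement in higher dimensions.

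\begin{corollary}
Let $(M,g)$ be a Ricci-flat Brinkmann spacetime of dimension $n\geq4$ satisfying \eqref{flat}. If it is geodesically complete and strongly causal, then its universal covering is isometric to a plane wave.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{anderson} M.T. Anderson, {\em On stationary vacuum solutions to the Einstein equations}, Ann. Henri Poincar\'e {\bf 1} (2000), 977--994.

\bibitem{ABR} S. Axler, P. Bourdon and W. Ramey, {\em Harmonic Function Theory}, 2nd ed., Springer, New York, 2001.

\bibitem{BFW} M. Blau, D. Frank and S. Weiss, {\em Fermi coordinates and Penrose limits}, Class. Quantum Grav. {\bf 23} (2006); arXiv:hep-th/0603109.

\bibitem{BB} H.P. Boas and R.P. Boas, {\em Short proofs of three theorems on harmonic functions}, Proc. Amer. Math. Soc. {\bf 102} (1988), 906--908.

\bibitem{cairoEK} H. Cairo, {\em On the completeness of gravitational pp-wave spacetimes: A counterexample to the Ehlers--Kundt conjecture}, arXiv:2609.30419 (2026).

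\bibitem{cairo} H. Cairo, {\em On the causality of gravitational pp-wave spacetimes: A null version of Anderson's rigidity theorem}, arXiv:2610.03749 (2026).

\bibitem{CF} I.P. Costa e Silva and J.L. Flores, {\em On the splitting problem for Lorentzian manifolds with an $\R$-action with causal orbits}, Ann. Henri Poincar\'e {\bf 18} (2017); arXiv:1605.02345.

\bibitem{CFH} I.P. Costa e Silva, J.L. Flores and J. Herrera, {\em Rigidity of geodesic completeness in the Brinkmann class of gravitational wave spacetimes}, Adv. Theor. Math. Phys. {\bf 22} (2018); arXiv:1605.03619.

\bibitem{EK} J. Ehlers and W. Kundt, {\em Exact solutions of the gravitational field equations}, in Gravitation: An Introduction to Current Research (L. Witten, ed.), Wiley, New York, 1962.

\bibitem{FS} J.L. Flores and M. S\'anchez, {\em Causality and conjugate points in general plane waves}, Class. Quantum Grav. {\bf 20} (2003), 2275--2291.

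\bibitem{FSEK} J.L. Flores and M. S\'anchez, {\em The Ehlers--Kundt conjecture about gravitational waves and dynamical systems}, J. Differential Equations {\bf 268} (2020); arXiv:1706.03855.

\bibitem{GL} W. Globke and T. Leistner, {\em Locally homogeneous pp-waves}, J. Geom. Phys. {\bf 108} (2016); arXiv:1410.3572.

\bibitem{LS} T. Leistner and D. Schliebner, {\em Completeness of compact Lorentzian manifolds with Abelian holonomy}, Math. Ann. {\bf 364} (2016); arXiv:1306.0120.

\bibitem{minguzzi} E. Minguzzi, {\em Causality of spacetimes admitting a parallel null vector and weak KAM theory}, preprint (2012).

\bibitem{oneill} B. O'Neill, {\em Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, New York, 1983.

\end{thebibliography}

\end{document}
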